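\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{rk}[lm]{Remark}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Int}{\mathbb Z}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bul}{\par\smallskip$\bullet$ }

\begin{document}

\title[Commutator width of symplectic groups]{Commutator width of symplectic groups\\ over Dedekind rings of arithmetic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G30, 20F12, 11E81}
\keywords{Commutator width; bounded generation; Hasse principle}

\begin{abstract}
Let $R$ be any Dedekind ring of arithmetic type of characteristic $\ne2$. We prove that for every $l\ge1$ the group $\Sp(2l,R)$ contains non-commutators that become commutators in all congruence quotients. For $l=1$ this answers a question of Ghosh, Meiri and Sarnak: there is no ring of $S$-integers of a number field over which every element of $\SL_2$ is a commutator. Using uniform bounded elementary generation, we then show that the commutator width of $\Sp(2l,R)$ is exactly $2$ once $l$ exceeds an absolute constant.
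\end{abstract}

\maketitle

\section*{Introduction and State of Art}

The groups studied here are the symplectic groups $\Sp(2l,R)$, $l\ge1$, where $R$ is the ring of $S$-integers of a global field $K$. They include $\Sp(2,R)=\SL(2,R)$. We write $[x,y]=xyx^{-1}y^{-1}$. The {\bf commutator width} of a group is the least $n$ such that every element of its derived subgroup is a product of $n$ commutators.

Finite non-abelian simple groups have width $1$. This was Ore's conjecture, proved in \cite{EG,LOST}. Shalev \cite{Sh} asked about analogues for matrix groups over $\Int_p$ and $\Int$. We recall the earlier results closest to ours, beginning with upper bounds.

\bul From the bounded generation theorem of Carter and Keller, Newman \cite{New} deduced a bound $O(\log n)$ for $\SL(n,\Int)$. Dennis and Vaserstein \cite{DV} lowered it to $6$ for large $n$.

\bul For rings satisfying stable rank one conditions, small bounds for symplectic and other Chevalley groups are due to Arlinghaus, Vaserstein and You \cite{AVY} and to Smolensky \cite{Smo}. Kunyavski\u\i, Plotkin and Vavilov \cite{KPV1} treated $\mathbb F_q[t]$ and $\mathbb F_q[t,t^{-1}]$.

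\bul The same authors \cite{KPV} proved that the elementary width of a Chevalley group of rank $\ge2$ is bounded {\it uniformly\/} over all Dedekind rings of arithmetic type.
\par\smallskip

Much less is known about which elements are single commutators.

\bul Avni, Gelander, Kassabov and Shalev \cite{AGKS} showed that over a local ring whose residue field has more than $n+1$ elements, each residually non-scalar element of $\SL_n$ is a commutator.

\bul Ghosh, Meiri and Sarnak \cite{GMS} studied the Hasse principle for commutators in $\SL(2,R)$. They proved that it fails for $R=\Int[1/\ell]$ when $\ell\equiv\pm1\pmod5$ is prime, because of a reciprocity obstruction on Markoff surfaces. They also found rings $R$ over which {\it every\/} element is the trace of a commutator. They proposed these as candidates for rings such that every element of $\SL(2,R)$ is a commutator, and left open whether any such ring of $S$-integers exists \cite[Section~1]{GMS}.
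\par\smallskip

We show that none exists, and that the obstruction survives in every rank. For $\gamma\in\SL(2,R)$, let $\gamma\perp1$ be its image under the long root embedding in $\Sp(2l,R)$.

\begin{maintheorem}\label{A}
Let $R$ be a Dedekind ring of arithmetic type of characteristic $\ne2$. There are matrices $\gamma\in\SL(2,R)$, with infinitely many different traces, such that

{\rm(a)} $\gamma\perp1$ is not a commutator in $\Sp(2l,R)$ for any $l\ge1$;

{\rm(b)} $\gamma$ is a commutator in $\SL(2,R/\mathfrak q)$ for every non-zero ideal $\mathfrak q$.
\end{maintheorem}

\begin{rk}
Suppose that $S$ contains a non-complex place, and that $l\ge2$ or $|S|\ge2$. Then the congruence kernel is trivial \cite{BMS,Se}, so $\gamma\perp1$ is a commutator in {\it every\/} finite quotient of $\Sp(2l,R)$. For $R=\Int$ and for $R=\Int[1/6]$ one can take
$$\gamma=\begin{pmatrix}2&29\\5&73\end{pmatrix}.$$
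\end{rk}

In large rank this lower bound is sharp.

\begin{maintheorem}\label{B}
There is an absolute constant $l_0$ such that, for every Dedekind ring of arithmetic type $R$ and every $l\ge l_0$, each element of $\Sp(2l,R)$ is a product of two commutators. Hence the commutator width of $\Sp(2l,R)$ equals $2$ if $R$ has characteristic $\ne2$.
\end{maintheorem}

Both proofs have features in common with \cite{KPV}, whose main theorem is used for the upper bound. There a matrix is moved into a small corner by few operations, and all the arithmetic takes place in the corner, where it is governed by Mennicke symbols. The main steps are these.

\bul For the {\bf lower bound} we start in the corner. To an equality $\gamma\perp1=[x,y]$ we attach a quadratic form, the Maslov index of $1$, $yxy^{-1}$ and $x$. This form is {\it binary}, however large $l$ is, and its discriminant and residues depend only on $\gamma$. Hilbert reciprocity then forces a quadratic residue symbol to be trivial. In our examples it is the symbol $(a/c)$ of the first column of $\gamma$, which is the basic Mennicke symbol of \cite{BMS}.

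\bul For the {\bf upper bound}, the theorem of \cite{KPV} and Tavgen's rank reduction show that a matrix supported in a sufficiently small corner is a product of two commutators whose first entries have finite order. We reach such a corner in a bounded number of steps, each made of four unipotent moves. The moves of all the steps are then absorbed into the {\it same\/} two commutators.
\par\smallskip

Sections~\ref{prelim} and~\ref{support} contain notation and auxiliary facts. Section~\ref{maslov} computes the Maslov index of a commutator, and Section~\ref{recip} proves Theorem~\ref{A}. Section~\ref{stable} treats small corners, Section~\ref{moves} describes the reduction step, and Section~\ref{proofB} proves Theorem~\ref{B}. Some remaining questions are listed in Section~\ref{concl}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Arithmetic case}
Let $K$ be a global field and $S$ a finite non-empty set of places containing the archimedean ones. The ring $R$ consists of the elements of $K$ that are integral outside $S$. Completions are denoted by $K_v$ and $R_v$, and the quadratic Hilbert symbol by $(\ ,\ )_v$. A {\it prime element\/} is a generator of a non-zero prime ideal.

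\subsection{Symplectic modules}
A {\it symplectic module\/} is a finitely generated projective $R$-module $M$ with a unimodular alternating form $\omega$. A submodule on which $\omega$ is unimodular splits off as an orthogonal summand.

Any vector of $M\ne0$ lies in a direct summand $I$ of rank one, and hence in a symplectic submodule $I\oplus I^*$. The latter is free, since $R$ is Dedekind. By induction we get two facts that will be used without comment. Every symplectic module has a symplectic basis, and any $s$ vectors lie in a symplectic submodule of rank $\le2s$.

\subsection{Parabolic subgroups}
Let $M=E\oplus M'\oplus E^*$, with $E$ free and
$$\omega\big((p,m,q),(p',m',q')\big)=q'(p)-q(p')+\omega(m,m').$$
For $X\colon M'\to E$ define $X^\dagger\colon E^*\to M'$ by $\omega(X^\dagger q,m)=q(Xm)$. The unipotent radical $U$ of the stabiliser of $E$ consists of the maps
$$u(X,Z)\colon(p,m,q)\mapsto(p+Xm+Zq,\ m+X^\dagger q,\ q),$$
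where $Z\colon E^*\to E$ satisfies $q(Zq')-q'(Zq)=\omega(X^\dagger q,X^\dagger q')$.

Thus $U$ is a central extension of $\Hom(M',E)$ by the group of symmetric maps $Z$. If $X^\dagger$ has isotropic image, one may take $Z=0$. Exchanging $E$ and $E^*$ gives the opposite radical $U^-$. Both radicals are normalised by $\GL(E)\times\Sp(M')$. When $M'=0$, we call the elements of $U$ {\it Siegel unipotents}.

\section{Supporting statements}\label{support}

\subsection{Arithmetic lemmas}
We need the following form of Dirichlet's theorem; see \cite[Appendix, Theorem~A.10]{BMS}.

\begin{lm}\label{dir}
Let $\operatorname{char}K\ne2$. For finitely many places $v\notin S$, choose non-empty open sets $V_v\subseteq R_v^*$. Then infinitely many prime ideals of $R$ have a generator that lies in each $V_v$ and is a square in $K_v$ for all $v\in S$.
\end{lm}

The next lemma supplies integer matrices whose spectra stay disjoint modulo all primes. Put
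$$\phi(X,Y)=X^3-XY^2-Y^3,\qquad \psi([X:Y])=[\phi(X,Y):\phi(Y,X)],$$
and let $\Omega=\{0,\infty,1,-1\}$. We write $\psi^j$ for the $j$-th iterate of $\psi$.

\begin{lm}\label{psi}
Over every field, $\psi$ is an endomorphism of $\mathbb P^1$ of degree $3$, with $\psi(1/\lambda)=1/\psi(\lambda)$ and $\psi(\Omega)\subseteq\{1,-1\}$. For all $j,N\ge1$ there is a matrix $h_{j,N}\in\GL(3^jN,\Int)$ whose eigenvalues over any field satisfy $\psi^j(\lambda^N)=0$.
\end{lm}

\begin{proof}
We have $\phi(X,Y)+\phi(Y,X)=-XY(X+Y)$. Both $\phi(X,Y)$ and $\phi(Y,X)$ take the values $\pm1$ at $(1,0)$, $(0,1)$ and $(1,\pm1)$. This proves the first assertion.

The numerator of $\psi^j(\lambda^N)$ is an integral binary form of degree $3^jN$ that vanishes neither at $0$ nor at $\infty$ modulo any prime. So its extreme coefficients are $\pm1$, and we take its companion matrix.
\end{proof}

\subsection{Absorbing unipotents}
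Over fields and local rings the following argument is classical; compare \cite{EG,AGKS}.

\begin{lm}\label{lang}
Let $h\in\GL(E)$ and $a\in\Sp(M')$. Assume that, modulo every maximal ideal, $h$ and $a$ have no common eigenvalue, and no two eigenvalues of $h$ (equal or not) have product $1$. Put $\hat a=(h,a)\in\GL(E)\times\Sp(M')$. Then every element of $U\hat a$ or $U^-\hat a$ is conjugate to $\hat a$ in $\Sp(M)$.
\end{lm}

\begin{proof}
The operators $X\mapsto X-hXa^{-1}$ and $Z\mapsto Z-hZh^*$ have unit determinants. The second commutes with transposition, so it is also bijective on symmetric maps. Solving first in $\Hom(M',E)$ and then among the symmetric maps, we can write any element of $U$ as $[w,\hat a]$ with $w\in U$. The proof for $U^-$ is the same.
\end{proof}

\section{The Maslov index of a commutator}\label{maslov}

In this section $A$ is a local domain with infinite residue field, in which $2$ is invertible. Let $W$ be the Witt group of its field of fractions, and let $G=\Sp(2l,A)$.

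For $f,g,h\in G$, consider the pairs of vectors $(v,w)$ with $(g-f)v+(h-f)w=0$. They carry the symmetric bilinear form
\begin{equation}\label{form}
\big((v,w),(v',w')\big)\mapsto\omega\big((h^{-1}g-1)v,\,w'\big).
\end{equation}
Let $\tau(f,g,h)\in W$ be the class of its non-degenerate part. This is the Maslov index of the graphs of $f,g,h$; over $\mathbb R$ it gives Meyer's signature cocycle \cite{Mey}.

We use the standard properties of the Maslov index \cite{PPS,Th}. The function $\tau$ is alternating, invariant under left and right translations, additive on orthogonal sums, and compatible with field extensions. It satisfies
\begin{equation}\label{coc}
\tau(f,g,h)=\tau(f,g,z)+\tau(g,h,z)+\tau(h,f,z).
\end{equation}
Note that the form \eqref{form} has rank at most $\rank(g-h)$.

The signed discriminant of a form of rank $2r$ is $(-1)^r$ times its determinant. Let $\mathcal J\le W$ consist of the classes of unimodular $A$-forms of even rank whose signed discriminant is a square in $A^*$. Call $f,g\in G$ {\it transversal\/} if $\det(f-g)\in A^*$. Since the residue field is infinite, for any finite subset of $G$ there is an element transversal to all its members.

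When $A$ is a field, the next lemma is a version of the reduction of the Maslov cocycle to $I^2$ in \cite{PPS}.

\begin{lm}\label{mu}
There is an antisymmetric function $\mu\colon G\times G\to W/\mathcal J$, invariant under left and right translations and additive on orthogonal sums, such that
\begin{equation}\label{cob}
\tau(f,g,h)=\mu(f,g)+\mu(g,h)+\mu(h,f)\quad\text{in } W/\mathcal J.
\end{equation}
Moreover $\mu(1,1)=0$, and for transversal $f,g$ one has
$$\mu(f,g)=\big\langle1,\,-(-1)^l\det(f-g)\big\rangle.$$
\end{lm}

\begin{proof}
For transversal pairs, define $\mu$ by the last formula. These values are symmetric in $f,g$ and are killed by $2$, so they are antisymmetric. They are also invariant and additive.

If $f,g,h$ are pairwise transversal, then $w=(h-f)^{-1}(f-g)v$. So \eqref{form} is unimodular of rank $2l$, with determinant
$$\det(g-h)\det(f-g)\det(h-f)^{-1}.$$
Comparing signed discriminants gives \eqref{cob} for such triples.

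For arbitrary $f,g$, choose $z$ transversal to both and put
\begin{equation}\label{defmu}
\mu(f,g)=\tau(f,g,z)-\mu(g,z)-\mu(z,f).
\end{equation}
Let $z'$ be transversal to $f,g,z$. By \eqref{coc},
$$\tau(f,g,z)=\tau(f,g,z')+\tau(g,z,z')+\tau(z,f,z').$$
Applying \eqref{cob} to the last two terms shows that $z$ and $z'$ give the same value in \eqref{defmu}. Any two choices of $z$ can be compared with a third, so $\mu$ is well defined. It extends the previous definition.

Now \eqref{cob} follows from \eqref{coc} with $z$ transversal to $f,g,h$. Antisymmetry, invariance and $\mu(1,1)=0$ follow from \eqref{defmu}. So does additivity, on choosing $z$ block diagonal.
\end{proof}

\begin{lm}\label{comm}
Let $\gamma\in\SL(2,A)$ and $\gamma\perp1=[x,y]$ with $x,y\in G$. Put $x'=yxy^{-1}$. Then the form defining $\tau(1,x',x)$ has rank at most $2$, and $\tau(1,x',x)=\mu(1,\gamma)$ in $W/\mathcal J$.
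\end{lm}

\begin{proof}
We have $x=(\gamma\perp1)x'$, so $\rank(x'-x)\le2$. By invariance, $\mu(1,x')=\mu(1,x)$ and $\mu(x',x)=\mu(1,\gamma\perp1)$. The last value equals $\mu(1,\gamma)$ by additivity. It remains to apply \eqref{cob}.
\end{proof}

\section{A reciprocity law for commutators}\label{recip}

Throughout this section $\operatorname{char}K\ne2$.

\subsection{The obstruction}

\begin{prop}\label{obs}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,R)$ and $\pi=a+d-2$. Assume that $\pi$ is a prime element not dividing $2c$, and that $\pi$ is a square in $K_v$ for all $v\in S$ and all $v\mid2$. If $\gamma\perp1$ is a commutator in $\Sp(2l,R)$ for some $l\ge1$, then $-c$ is a square modulo $\pi$.
\end{prop}

\begin{proof}
Let $\gamma\perp1=[x,y]$, and put $B=\tau(1,yxy^{-1},x)\in W(K)$. Note that $\det(1-\gamma)=-\pi$.

Apply Lemma~\ref{comm} with $A=K$. The class $B$ is represented by a form of even rank $\le2$ whose signed discriminant is the non-square $\pi$. Hence
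$$B=\langle\beta,-\beta\pi\rangle$$
for some $\beta\in K^*$. Replacing $\beta$ by $-\beta\pi$ if necessary and removing squares, we may assume that $\beta$ is a unit at $\pi$. We now compute all the symbols $(\beta,\pi)_v$.

\bul If $v\in S$ or $v\mid2$, the symbol is $1$, because $\pi$ is a square.
\par\smallskip

For any other place $v$, with residue field $\kappa$, let $A$ be the ring of the Gauss extension of $v$ to a rational function field $K(s)$. Its residue field $\kappa(s)$ is infinite, and $W(\kappa)\to W(\kappa(s))$ is injective. The second residue homomorphism $\partial_v$ vanishes on unimodular forms, and in particular on $\mathcal J$. So Lemma~\ref{comm} gives $\partial_vB=\partial_v\mu(1,\gamma)$.

\bul Let $v\ne\pi$. Then $1$ and $\gamma$ are transversal, so $\partial_vB=0$. This means that $v(\beta)$ is even or $\pi$ is a square in $\kappa$. In both cases $(\beta,\pi)_v=1$.

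\bul Let $v=\pi$, and use $\pi$ as the uniformiser. Since $\det(\gamma+1)=\pi+4$ is a unit, we may take $z=-1$ in \eqref{defmu}. Thus $\partial_\pi B=\partial_\pi\tau(1,\gamma,-1)$. For this triple $w=(\gamma-1)v/2$ in \eqref{form}, and the quadratic form is
$$\omega(\gamma v,v)=-cv_1^2+(a-d)v_1v_2+bv_2^2\ \cong\ \langle-c,\ c\pi(\pi+4)\rangle.$$
Its second residue is $\langle c\rangle$, while that of $B$ is $\langle-\beta\rangle$. Therefore $(\beta,\pi)_\pi$ is the quadratic character of $-c$ modulo $\pi$.
\par\smallskip

By Hilbert reciprocity, this last symbol must also be $1$.
\end{proof}

\subsection{Local solutions}

\begin{lm}\label{loc}
Let $v\notin S$, and let $\gamma\in\SL(2,R_v)$ have trace $t$ and be non-scalar modulo $v$. Suppose that the residue field has at least $4$ elements, or that $t-2$ is the square of a unit. Then $\gamma$ is a commutator in $\SL(2,R_v)$.
\end{lm}

\begin{proof}
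Residually non-scalar elements of $\SL(2,R_v)$ with the same trace are conjugate under $\GL(2,R_v)$, and such conjugation preserves commutators. So one residually non-scalar commutator of trace $t$ suffices. If $t-2=s^2$ with $s$ a unit, take
$$\left[\begin{pmatrix}1&s\\0&1\end{pmatrix},\begin{pmatrix}1&0\\1&1\end{pmatrix}\right]=\begin{pmatrix}1+s+s^2&-s^2\\s&1-s\end{pmatrix}.$$

In the other case we argue as in \cite{AGKS}. Choose a unit $\lambda$ such that $\lambda^2-1$ is a unit, and put $h=\diag(\lambda,\lambda^{-1})$. The matrix of trace $t$ and determinant $1$ with first column $(\lambda^2,1)$ factors as $(u^-h)(hu)$, with $u^-$ and $u$ lower and upper unitriangular. Both factors are conjugate to $h$ in $\SL(2,R_v)$, and so is $h^{-1}$. Hence the product is a commutator.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By Lemma~\ref{dir}, there is a prime element $c\nmid2$ whose residue field has more than $5$ elements. Choose $a\in R$ that is a non-square modulo $c$ and satisfies $a^2\not\equiv1\pmod c$. The same lemma gives infinitely many prime elements $\pi$ such that

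\bul $a\pi\equiv(a-1)^2\pmod c$;

\bul $\pi$ is a square in $K_v$ for $v\in S$;

\bul $\pi$ is the square of a unit at each $v\notin S$ that divides $2$ or has at most $3$ elements in its residue field.
\par\smallskip

Put $d=2+\pi-a$. Then $ad-1=a\pi-(a-1)^2=bc$ for some $b\in R$. Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

The symbol $(-c,\pi)_v$ is trivial except possibly at $c$ and at $\pi$. At $c$ it equals $-1$, because $\pi$ is a non-square modulo $c$. By reciprocity, $-c$ is a non-square modulo $\pi$. Proposition~\ref{obs} now gives (a).

The matrix $\gamma$ is non-scalar modulo every prime. This is clear away from $c$, and modulo $c$ we have $d\equiv a^{-1}\not\equiv a$. Lemma~\ref{loc} and the Chinese remainder theorem give (b). \qed

\begin{rk}
The example in the Introduction has $c=5$, $a=2$ and $\pi=73$. Indeed, $73$ is a square in $\mathbb R$, $\mathbb Q_2$ and $\mathbb Q_3$, while $-5$ is a non-square modulo $73$.
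\end{rk}

\section{Tavgen rank reduction and small corners}\label{stable}

From now on the characteristic is arbitrary. This section is where uniform bounded generation enters.

\begin{lm}\label{unif}
There is an absolute constant $L$ such that, for all $R$ and all $r\ge3$ divisible by $3$, every element of $\Sp(2r,R)$ is a product of $4L$ commutators.
\end{lm}

\begin{proof}
By \cite[Theorem~A]{KPV}, each element of $\SL(3,R)$ or $\Sp(4,R)$ is a product of a number of root unipotents that is bounded independently of $R$. So these groups have alternating unitriangular factorisations of some absolute length $L$.

Tavgen's theorem (\cite{Ta}; see \cite[Lemma~3.1]{KPV}) says that if subsystems covering the simple roots admit such factorisations of length $L$, then so does the whole elementary group. Here that group is $\Sp(2r,R)$, by \cite{BMS}. It therefore suffices to write a unitriangular element of $\Sp(2r,R)$ as a product of four commutators.

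Such an element is a product $u_1u_2u_3u_4$ of the following kind. The factor $u_4$ is a Siegel unipotent, and $u_1,u_2,u_3\in\GL(r,R)$ are upper unitriangular. The superdiagonal of $u_1$ is zero. The factors $u_2$ and $u_3$ are products of transvections in positions $(i,i+1)$, with $i$ odd and even respectively.

Let $J\in\GL(r,R)$ be the unipotent Jordan block. The last basis vector is cyclic over $R$ for both $J$ and $u_1J$, so these matrices are conjugate. Hence $u_1$ is a commutator.

The element $u_2$ is a Siegel unipotent for the Lagrangian spanned by the $e_i$ with $i$ odd and the $e_i^*$ with $i$ even, and similarly for $u_3$. Finally, every Siegel unipotent is a commutator by Lemma~\ref{lang}, applied to a direct sum of copies of $h_{1,1}$.
\end{proof}

Fix $N=12L$. We say that $g\in\Sp(M)$ has {\bf type} $j\ge0$ if $g=[a_1,b_1][a_2,b_2]$ in $\Sp(M)$, where modulo every maximal ideal all eigenvalues $\lambda$ of $a_1$ and $a_2$ satisfy $\psi^j(\lambda^N)\in\Omega$. The next proof uses the cyclic shift trick, for which compare \cite{DV}.

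\begin{prop}\label{small}
Let $V$ and $F$ be symplectic modules with $\rank F\ge2N(\rank V+6)$. Then $g\perp1_F$ has type $0$ for every $g\in\Sp(V)$.
\end{prop}

\begin{proof}
Moving a summand of rank $\le6$ from $F$ to $V$, we may assume that $\rank V$ is a positive multiple of $6$. Let $\sigma$ be the swap of $V\perp V$. Then $\diag(z,z^{-1})=[\sigma,\diag(1,z)]$, and
$$\diag([a,b],1)=\diag(a,a^{-1})\,\diag(b,b^{-1})\,\diag\big((ba)^{-1},ba\big).$$
By Lemma~\ref{unif}, we obtain $g\perp1_V=c_1\cdots c_N$, where each $c_i$ is a commutator with first entry $\sigma$.

Now work in the sum of $N$ copies of $V\perp V$, for which there is room. Put
$$C=\diag(c_N,\dots,c_1),\qquad w_i=c_1\cdots c_{N-i},\qquad w_0=w_N=1,$$
where the formula for $w_i$ is used for $1\le i<N$. Then
$$g\perp1=\diag(w_0^{-1}w_1,\ w_1^{-1}w_2,\ \dots,\ w_{N-1}^{-1}w_N)\cdot C.$$
The first factor is a commutator whose first entry is the cyclic shift. The second is a commutator with first entry $\diag(\sigma,\dots,\sigma)$. Both first entries have order dividing $N$. We extend all matrices by the identity on the remaining summand.
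\end{proof}

\section{Rank reduction in four moves}\label{moves}

Let $M=E\oplus M'\oplus E^*$ with $\rank E=d$. We say that $g\in\Sp(M)$ passes to $g'\in\Sp(M')$ by a {\bf step of size} $d$ if
$$g\in U\,U^-\,U\,U^-\,g'\,U.$$
Such a step is also a step from $g\perp1_F$ to $g'\perp1_F$, for any symplectic module $F$.

\subsection{A step costs no commutators}

\begin{lm}\label{lift}
Suppose that $g$ passes to $g'$ by a step whose size is divisible by $3^{j+1}N$. If $g'$ has type $j$, then $g$ has type $j+1$.
\end{lm}

\begin{proof}
Let $g'=c_1c_2$ with $c_i=[a_i,b_i]$, as in the definition of type $j$. Since the $c_i$ normalise $U$ and $U^-$, the element $g$ is conjugate to a product
$$(u_1c_1v_1)(u_2c_2v_2),\qquad u_i\in U,\quad v_i\in U^-.$$

Let $h\in\GL(E)$ be a direct sum of copies of $h_{j+1,N}$. Modulo any maximal ideal, the function $\psi^{j+1}(\lambda^N)$ equals $0$ on the eigenvalues of $h$ and $\infty$ on their inverses. It equals $\pm1$ on the eigenvalues of $a_i$. So Lemma~\ref{lang} applies to $\hat a_i=(h,a_i)$ and to $\hat a_i'=(h,b_ia_ib_i^{-1})$, and these two elements are conjugate. Therefore
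$$u_ic_iv_i=(u_i\hat a_i)\,(v_i^{-1}\hat a_i')^{-1}$$
is a commutator whose first entry is conjugate to $\hat a_i$. The eigenvalues of $\hat a_i$ satisfy $\psi^{j+1}(\lambda^N)\in\Omega$, as required.
\end{proof}

\subsection{Existence of steps}
Lowering the rank is not enough for Proposition~\ref{small}: we must also create a large summand on which the matrix is trivial. For this reason we prescribe part of $g'$.

\begin{lm}\label{step}
Let $g\in\Sp(M)$, and let $F\subseteq M$ be a symplectic submodule of rank $d$, where $\rank M\ge26d$. Let $T\colon F\to M$ be an isometric embedding with $TF\perp gF$. Then there is a step of size $d$ from $g$ to some $g'\in\Sp(M')$ such that $F\subseteq M'$ and $g'|_F=T$.
\end{lm}

\begin{proof}
$\bullet$ {\bf Choice of $E$.} Put $F_1=gF$ and $F_2=TF$. Choose symplectic submodules $F_3,F_4$ of rank $d$ and $H$ of rank $2d$, so that all five are mutually orthogonal. Let $P$ be their sum, of rank $6d$.

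The module $P+g^{-1}P$ lies in a symplectic submodule of rank $\le24d$. So there is a symplectic submodule $P_0$ of rank $2d$ orthogonal to it. Put $M'=P_0^\perp$ and $M''=(P_0\oplus P)^\perp$. Then $F$ and $P$ lie in $M'$, and $gP_0\perp P$.

Let $\Lambda$ be the symmetric $\Int$-lattice spanned by a hyperbolic pair $e,e^*$ and by orthonormal vectors $f_1,\dots,f_4$ orthogonal to that pair. Identify $P_0\oplus F_1\oplus\dots\oplus F_4$ isometrically with $F\otimes\Lambda$, in such a way that $F\otimes f_i=F_i$ and
$$\xi\otimes f_1=g\xi,\qquad \xi\otimes f_2=T\xi\qquad(\xi\in F).$$
Put $E=F\otimes e$ and $E^*=F\otimes e^*$.

\par\medskip
$\bullet$ {\bf Three moves.} For $x$ in the span of the $f_i$ with $(x,x)=2$, consider the Eichler transformation of $\Lambda$,
$$\eta_x(z)=z+(z,e)x-(z,x)e-(z,e)e.$$
Define $\eta_x^*$ in the same way with $e^*$ in place of $e$. Tensored with $1_F$ and extended by the identity, these lie in $U$ and $U^-$ respectively. For
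$$w=\eta_{f_2+f_4}\,\eta^*_{f_2-f_1}\,\eta_{f_3-f_1}\in UU^-U,$$
substitution gives
$$wf_1=f_2,\qquad we=e-f_1-f_4-e^*,\qquad we^*=e^*+f_3+f_4-e.$$
In particular $wg|_F=T$.

For $p\in E$ we have $gp\perp P$, so $gp=\alpha\otimes e+\beta\otimes e^*+m''$ with $m''\in M''$. The $M'$-component of $wgp$ is then
$$m(p)=-\alpha\otimes f_1+\beta\otimes f_3+(\beta-\alpha)\otimes f_4+m''.$$
One recovers $gp$ linearly from $m(p)$. Hence $m$ is a split injection of $E$ into $F_1\oplus F_3\oplus F_4\oplus M''$.

\par\medskip
$\bullet$ {\bf Correcting the third move.} Let $a(p)$ be the $E$-component of $wgp$. Choose $X_1\colon M'\to E$ that vanishes on $F_2\oplus H$ and satisfies $X_1m=1-a$.

Every alternating form on $E^*$ is the pull-back of $\omega$ under some map $E^*\to H$, because $\rank H=2d$. So there is $X_2\colon M'\to E$, vanishing on the orthogonal complement of $H$ in $M'$, such that $(X_1+X_2)^\dagger$ has isotropic image. The element $u=u(X_1+X_2,0)\in U$ fixes $F_2$ pointwise, and the $E$-component of $uwgp$ is $p$. We still have $uw\in UU^-U$.

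\par\medskip
$\bullet$ {\bf The fourth move.} Now $uwg(E)$ is an isotropic graph over $E$. An element of $U^-$ removes its $M'$-component. What remains is the graph of a symmetric map $E\to E^*$, which is also removed by $U^-$. So for some $v\in U^-$, the element $vuwg$ fixes $E$ pointwise. It therefore lies in $g'U$ for some $g'\in\Sp(M')$, which gives the required step.

Finally, let $\xi\in F$. The vector $vuwg\xi=vT\xi$ lies in $T\xi+E^*$, and it is orthogonal to $E$. So it equals $T\xi$, and hence $g'\xi=T\xi$.
\end{proof}

In particular, a step of size $d$ exists whenever $d$ is even and $\rank M\ge26d$: choose any $F$ of rank $d$ and any isometric embedding $T$ of $F$ into $(gF)^\perp$.

\section{Proof of Theorem \ref{B}}\label{proofB}

Choose $k$ with $(12/13)^k\le1/(112N)$, and put $D=2\cdot3^{k+2}N$. These are absolute constants. Let $g\in\Sp(M)$, where $n=\rank M=2l$ is large. Let $d$ be the largest multiple of $D$ not exceeding $n/28$, and fix a symplectic submodule $F$ of rank $d$.

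\bul Apply Lemma~\ref{step} with an embedding $T$ whose image is orthogonal to $F+gF$. The resulting element $g'$ satisfies $g'F\perp F$, and it acts on a module of rank $n-2d\ge26d$.

\bul Apply Lemma~\ref{step} to $g'$, now with $T$ the inclusion of $F$. The result fixes $F$ pointwise, so it has the form $g_0\perp1_F$, where $g_0$ acts on a module of rank $n_0\le n$.

\bul Starting from $g_0$, make up to $k$ further steps. When the current rank is $n_i$, use as the size the largest multiple of $D$ not exceeding $n_i/26$, and stop if this is zero. Since $n_{i+1}\le\frac{12}{13}n_i+2D$, we end with an element $g_*\in\Sp(V)$, where
$$\rank V\le(12/13)^kn+26D.$$
\par\smallskip

Once $n$ exceeds an absolute constant, we have
$$2N(\rank V+6)\le\frac n{56}+2N(26D+6)\le\frac n{28}-D\le d.$$
So $g_*\perp1_F$ has type $0$, by Proposition~\ref{small}. It was obtained from $g$ by at most $k+2$ steps, all of sizes divisible by $D$. Applying Lemma~\ref{lift} to these steps in reverse order, we see that $g$ has type $j$ for some $j\le k+2$. In particular, $g$ is a product of two commutators.

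The last assertion of the theorem follows from Theorem~\ref{A}. \qed

\section{Concluding remarks}\label{concl}

We list some questions that our arguments do not decide.

\bul In characteristic $2$ we obtain the upper bound $2$, but no lower bound, since Section~\ref{maslov} needs $2$ to be invertible.

\bul The constant $l_0$ is very large. It is explicit in terms of the elementary widths of $\SL(3,R)$ and $\Sp(4,R)$, but the bounds for these in \cite{KPV} are not explicit for imaginary quadratic rings. We do not know whether the width is already $2$ for all $l\ge3$.

\bul Proposition~\ref{obs} is only a necessary condition. It would be interesting to know whether, in large rank, the commutators of $\Sp(2l,R)$ are characterised by congruence conditions together with the reciprocity law for the form $\tau(1,yxy^{-1},x)$.

\end{document}
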